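\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}

\title{The Number of Variables in Characteristic-Dependent\\ Linear Rank Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

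\begin{abstract}
For every finite or cofinite set of primes, a linear rank inequality on eight variables is given which holds over a finite field exactly when the characteristic lies in that set. It is also shown that no linear rank inequality on six variables depends on the characteristic: the rank function of any six subspaces can be realized over every algebraically closed field. Thus dependence on the characteristic begins at exactly seven variables, and eight is within one of optimal for every nontrivial set. Consequences are drawn for the cone of rank functions and for linear network coding capacity.
\end{abstract}

\section{Introduction}

A linear rank inequality constrains the dimensions of the sums of a collection of subspaces. Some of these inequalities are true over fields of certain characteristics and false over the others. Dougherty, Freiling, and Zeger~\cite{DFZ} gave two such inequalities on eight variables, one valid exactly in characteristic three and one valid exactly in the other characteristics. This paper asks how many variables are needed to single out a given set of characteristics.

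We first show that eight variables suffice for every finite or cofinite set. For each positive integer $m$ we give two inequalities on eight variables. One holds when the characteristic does not divide $m$, and the other holds when it does (Theorem~\ref{thm:eight}). Each fails in every remaining characteristic (Theorem~\ref{thm:fail}). It follows also that no finite list of inequalities implies all linear rank inequalities on eight variables (Corollary~\ref{cor:poly}).

We then show that six variables never suffice. The rank function of six subspaces over any field is also the rank function of six subspaces over every algebraically closed field (Theorem~\ref{thm:six}). So the smallest number of variables in a characteristic-dependent inequality is seven (Corollary~\ref{cor:seven}), and networks with at most six messages and coding edges have the same linear capacity over all finite fields (Corollary~\ref{cor:net}).

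For each nonempty proper set of primes that is finite or cofinite, the number of variables needed is therefore seven or eight. It is seven for $\{2\}$ and its complement. We do not decide between seven and eight for the other sets.

\subsection{Background}

The linear rank inequalities on at most five variables were determined in~\cite{DFZ5}, and they are the same over all fields. For six variables, Dougherty's partial computation~\cite{Dougherty} found more than a billion irredundant inequalities. Characteristic two can be separated from the others, in both directions, with seven variables~\cite{BKL,DFZrate}. To our knowledge, it was not known whether six variables can detect the characteristic.

Inequalities for arbitrary finite and cofinite sets of primes were found by Freiling~\cite{Freiling}, Das and Rai~\cite{DasRai}, and Pe\~na and Sarria~\cite{PS}. In these constructions the number of variables grows with the set. For example, \cite{PS} uses $2m+3$ variables for the primes dividing $m$. Related families appear in~\cite{PM,Charm}.

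Sun~\cite{Sun} recently proved that the cone of rank functions on twenty or more variables is not polyhedral. Chen~\cite{Chen} proved a universality theorem for linear images of rank cones on a large fixed number of variables. Both results hold uniformly over all fields. As in these papers and in~\cite{DFZ}, we turn a conditional inequality into an unconditional one by adding a penalty. As in~\cite{Chen}, we select an integer with a tangent to a parabola.

Two further ideas are borrowed. The operations in Lemma~\ref{lem:system} are instances of the reflection functors of Crawley-Boevey and Holland~\cite{CBH} for deformed preprojective algebras. The six-variable proof combines the reflections of~\cite{BGP} with general representations, in the spirit of Schofield~\cite{Schofield}. It changes the characteristic by means of the Hall polynomials of~\cite{DengRuan,RuanZhang}.

\subsection{Linear Rank Inequalities}

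All vector spaces are finite dimensional. For subspaces $V_1,\dots,V_N$ we put $V_S=\sum_{i\in S}V_i$ and call $S\mapsto\dim V_S$ their \emph{rank function}. We write $H(A)=\dim A$, let commas denote sums of subspaces, and put
\[
H(A|B)=\dim\frac{A+B}{B},\qquad I(A;B|C)=\dim\frac{(A+C)\cap(B+C)}{C},
\]
omitting $C$ when it is zero. Thus
\begin{equation}\label{eq:incl}
H(A|B)=0\iff A\subseteq B,\qquad I(A;B|C)=0\iff A\cap(B+C)\subseteq C.
\end{equation}

Whether a linear inequality holds for all rank functions over a field depends only on the characteristic. Indeed, by the Nullstellensatz each rank function is realized over a finite extension of the prime field. Restricting scalars multiplies it by the degree, and extending scalars preserves it.

\subsection{A Weighted Projective Line}\label{sec:wpl}

The material reviewed here is needed only for six variables. Grade $k[x,y,z]/(x^2+y^3+z^3)$ by the abelian group generated by $\vec x,\vec y,\vec z$ with $2\vec x=3\vec y=3\vec z$, and give these generators degrees $3,2,2$. This defines the weighted projective line $\XX$ of type $(2,3,3)$ over the field $k$. Let $\cD$ be its bounded derived category of coherent sheaves. Let $\tau$ be the twist by $\vec x-\vec y-\vec z$, an element of degree $-1$. The following facts are standard~\cite{GL,Happel,LR}.

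\begin{enumerate}
\item[(F1)] On sheaves, $\Ext^2$ vanishes and $\Ext^1(F,G)^*\cong\Hom(G,\tau F)$. The category $\cD$ has almost split triangles. Each of its objects is a direct sum of shifts of indecomposable vector bundles and indecomposable torsion sheaves. For a bundle $F$ and a sheaf $M$, $\Ext^1(\tau^nF,M)=0$ for all large $n$.

\item[(F2)] An indecomposable torsion sheaf is supported at one closed point and is determined by its length and its simple quotient. The points $x=0$, $y=0$, $z=0$ carry $2,3,3$ simple sheaves. Every other point carries one and is called \emph{ordinary}.

\item[(F3)] The indecomposable bundles have rank at most $3$ and are defined over the prime field. Over every field they form the same Auslander--Reiten quiver $\mathbb Z\widetilde E_6$, with translation $\tau$. A \emph{slice} is a connected full subquiver $\Sigma=(F_v)$ meeting each of the seven $\tau$-orbits once. The sum of a slice is a tilting object whose endomorphism algebra is the path algebra of the slice. If $v$ is a source of $\Sigma$, there is an exact sequence
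\begin{equation}\label{eq:AR}
0\to F_v\to\bigoplus_{v\to u}F_u\to\tau^{-1}F_v\to0,
\end{equation}
and replacing $F_v$ by $\tau^{-1}F_v$ gives another slice.
\end{enumerate}

So, apart from the positions of ordinary points, the indecomposable objects have labels that do not depend on the field. The \emph{type} of a finite list of objects records the labels and multiplicities of their summands, which summands lie at the same ordinary point, and the degrees of those points. The dimensions of all $\Hom$ spaces between shifts of the objects depend only on the type. We use the following counting theorem.

\begin{enumerate}
\item[(F4)] For each type of triple there is a rational function $\varphi$ with this property. For all sufficiently large prime powers $q$ and all triples $(N_0,N_1,N_2)$ of that type over $\FF_q$, exactly $\varphi(q)$ morphisms $N_0\to N_1$ have cone isomorphic to $N_2$.
\end{enumerate}

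This is the rationality of derived Hall numbers proved by Ruan and Zhang~\cite{RuanZhang}, for the quiver $\widetilde E_6$. The count differs from the derived Hall number by the factor $|\Aut N_0|$ and a power of $q$. The independence of the characteristic and of the chosen points comes from the theorem of Deng and Ruan~\cite{DengRuan} that ordinary Hall numbers are polynomials in $q$ depending only on the type. To\"en's presentation~\cite[Section 7]{Toen} expresses the derived numbers in terms of the ordinary ones.

\subsection{Network Coding}

We use networks, $(k,n)$ linear solutions, and linear capacity as in~\cite{DFZ}, allowing a message to be available at several nodes. If the only input of a node is a single in-edge, its out-edges may be assumed to copy that edge. All other edges are called \emph{coding edges}.

By taking row spaces, a $(k,n)$ linear solution amounts to one subspace for each message and each coding edge. The message subspaces must be independent of rank $k$, and the edge subspaces must have rank at most $n$. Each output of a node must lie in the sum of its inputs. These are all conditions on the rank function.

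\section{Preliminaries}

The first two lemmas are used for eight variables, and the other three for six.

\begin{defn}
A \emph{system} consists of vector spaces $U,M,R$ and linear maps $a_1,a_2:U\to M$, $b_1,b_2:M\to U$, $i:R\to U$, $j:U\to R$ such that
\[
a_1b_1+a_2b_2=1_M,\qquad b_1a_1+b_2a_2+ij=1_U.
\]
We write $N=\dim U$, $d=\dim U-\dim M$, and $r=\dim R$.
\end{defn}

\begin{lem}\label{lem:system}
For every system over any field and every integer $n\ge0$,
\[
\rank(ji-n\cdot1_R)\le N-2nd+n^2r.
\]
\end{lem}

\begin{proof}
We define two operations on systems, both of which keep $R$.

The map $\alpha=(a_1,a_2,j):U\to M^2\oplus R$ has the left inverse $\beta=(b_1,b_2,i)$. Let $U'=\ker\beta$. Let $(a_1',a_2',j')$ be its inclusion, and let $(b_1',b_2',i')$ be the projection $1-\alpha\beta$ onto it. Then $b_1'a_1'+b_2'a_2'+i'j'=1$. The diagonal blocks of $1-\alpha\beta$ give $a_s'b_s'=1-a_sb_s$ and $j'i'=1-ji$. So we have a system on $U',M,R$. This operation $\sigma$ acts by
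\[
(N,d,ji)\mapsto(N-2d+r,\ r-d,\ 1-ji).
\]

Similarly, $(b_1,b_2):M\to U^2$ has the left inverse $(a_1,a_2)$. Let $M'$ be the kernel of the latter, with inclusion $(b_1',b_2')$ and complementary projection $(a_1',a_2')$. Then $a_1'b_1'+a_2'b_2'=1$ and $b_s'a_s'=1-b_sa_s$, so $b_1'a_1'+b_2'a_2'=1+ij$. Replacing $i$ by $-i$ gives a system on $U,M',R$. This operation $\sigma'$ acts by
\[
(N,d,ji)\mapsto(N,-d,-ji).
\]

Apply $\sigma$ followed by $\sigma'$, $n$ times. In the resulting system the first space has dimension $N-2nd+n^2r$, and the operator $ji-n$ factors through it.
\end{proof}

\begin{lem}\label{lem:model}
Over any infinite field and for each $n\ge2$, there is a system with $(N,d,r)=(n^2,n,1)$ and $ji=n$, such that $ij\ne0$, both $a_1$ and $a_2$ are onto, $\ker a_1\cap\ker a_2=0$, and $a_1i\ne a_2i$.
\end{lem}

\begin{proof}
Start with $U=M=0$ and $r=1$, and apply $\sigma'$ followed by $\sigma$, $n$ times. This gives the stated values of $N,d,r,ji$. For every $n\ge1$ we have $ij\neq0$. Otherwise we could replace $R$ by $0$, and Lemma~\ref{lem:system} would give $0\le n^2-2n^2$.

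If $a_1,a_2$ are onto, then $\ker(a_1,a_2)$ projects onto both factors of $U^2$, so $b_1,b_2$ are onto after $\sigma'$. For the same reason $a_1,a_2$ are onto again after $\sigma$. Their common kernel after $\sigma$ is the kernel of the previous $i$, which is zero when $n\ge2$.

In particular $a_1i$ and $a_2i$ are not both zero. Replacing $a_1,b_1$ by $\lambda a_1,\lambda^{-1}b_1$ for a suitable $\lambda\ne0$ makes them different.
\end{proof}

Let $\cP$ be the poset of nonempty subsets of $\{1,2,3\}$. A \emph{diagram} $N$ is a representation of $\cP$, that is, a family of spaces $N_S$ with compatible maps $N_S\to N_T$ for $S\subseteq T$. It is a \emph{subspace diagram} if these maps are injective. For $\{i,j,l\}=\{1,2,3\}$ put
\[
c_{ij}(N)=\dim\coker(N_i\oplus N_j\to N_{ij}),\qquad
c^{ij}(N)=\dim\coker(N_{il}\oplus N_{jl}\to N_{123}).
\]
We call these six numbers the \emph{deficiencies} of $N$.

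\begin{lem}\label{lem:side}
Let $V_1,V_2,V_3$ and $W\subseteq V_{123}$ be subspaces, and put $A_S=V_S\cap W$. Let $A'$ be a subspace diagram over any infinite field $k'$, with $\dim A'_S=\dim A_S$ for all $S$. Suppose each deficiency of $A'$ is at most that of $A$. Then there are subspaces $V_1',V_2',V_3'$ of a space containing $W'=A'_{123}$ such that $V'_S\cap W'=A'_S$ and $\dim V'_S=\dim V_S$ for all $S$.
\end{lem}

\begin{proof}
Let $K_S$ be the kernel of $\bigoplus_{i\in S}V_i\to V_{123}/W$. Summation maps $K_S$ onto $A_S$, and $K_i=A_i$. Put
\[
f_{ij}=\dim K_{ij}-\dim K_i-\dim K_j,\qquad f=\dim K_{123}-\sum_i\dim K_i-\sum_{i<j}f_{ij}.
\]
Since $K_S\cap K_T=K_{S\cap T}$, the deficiencies of $K$ are $f_{ij}$ and $f_{ij}+f$. Hence $c_{ij}(A')\le f_{ij}$ and $c^{ij}(A')\le f_{ij}+f$.

Let $e$ be the codimension of $A'_{12}+A'_{13}+A'_{23}$ in $W'$, and let $a=\max(0,e-f)$. Put $D_{ij}=A'_{ij}\cap(A'_{il}+A'_{jl})$, which contains $A'_i+A'_j$. The codimension of $D_{ij}$ in $A'_{ij}$ equals $c^{ij}(A')-e$ and is at most $c_{ij}(A')$. Therefore
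\begin{equation}\label{eq:side}
\dim A'_{ij}/D_{ij}\le f_{ij}-a,\qquad c_{ij}(A')\le f_{ij},\qquad e\le f+a.
\end{equation}

Take $k'$-spaces $E_i$ with $\dim E_i=\dim V_i$. We define $K'\subseteq E_1\oplus E_2\oplus E_3$ and $\phi:K'\to W'$ as a direct sum of the following blocks, placed on disjoint sets of coordinates:
\begin{itemize}
\item a copy of $A'_i$ in $E_i$, mapped identically to $A'_i$;
\item $f_{ij}-a$ lines with one nonzero coordinate in each of $E_i,E_j$, mapped to general vectors of $A'_{ij}$;
\item $f+a$ lines with one nonzero coordinate in each of $E_1,E_2,E_3$, mapped to general vectors of $W'$;
\item $a$ planes spanned by $e_1-e_2$, $e_2-e_3$, $e_3-e_1$, where $e_i$ is a coordinate vector of $E_i$. These three vectors are mapped to a general triple in $A'_{12}\times A'_{23}\times A'_{13}$ with sum zero.
\end{itemize}
This uses $\dim K_{123}-\dim K_{jl}\le\dim V_i$ coordinates of $E_i$, so there is room. The spaces $K'_S=K'\cap\bigoplus_{i\in S}E_i$ satisfy $\dim K'_S=\dim K_S$.

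Each plane contributes a general vector of $D_{ij}$ to $\phi(K'_{ij})$. So \eqref{eq:side} gives $\phi(K'_S)=A'_S$ for all $S$. Let $V_i'$ be the image of $E_i$ in
\[
(E_1\oplus E_2\oplus E_3\oplus W')/\{(v,-\phi v):v\in K'\}.
\]
Then $V'_S\cap W'=A'_S$, and $\dim V'_S=\sum_{i\in S}\dim V_i-\dim K_S+\dim A_S=\dim V_S$.
\end{proof}

We next identify complexes of diagrams with objects of $\cD$. Let $\eta=\vec y-\vec z$, which has order $3$, and let $\cS$ be the simple sheaf $\cO(\vec x)/\cO$. Put
\[
P_{123}=\cS[-1],\qquad P_{\{1,2,3\}\setminus\{l\}}=\cO(l\eta),\qquad
P_i=\cO((i+1)\eta+\vec y)=\cO((i+2)\eta+\vec z).
\]

\begin{lem}\label{lem:tilt}
The functor $N\mapsto(\RHom(P_S,N))_{S\in\cP}$ is an equivalence from $\cD$ to the bounded derived category of diagrams. For a diagram $N$:
\begin{enumerate}
\item[(a)] if $|S|\le2$, then $\RHom(P_S(\vec x),N)$ is the complex $N_S\to N_{123}$ in degrees $0,1$;
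\item[(b)] each deficiency equals $\dim\Hom(E,N[1])$ for a line bundle $E$ that depends on neither $N$ nor the field.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L,L'$ be among the six line bundles $P_S$. Up to scalars, the only nonzero maps between distinct ones are the maps $P_{ij}\to P_i$, given by $y$ or $z$. A map $L'\to\tau L$ would be divisible by $x$ and have degree at most $1$, so $\Ext^1(L,L')=0$.

Twisting by $\vec y$ or $\vec z$ fixes $\cS$, so there are exact sequences
\begin{equation}\label{eq:Lx}
0\to L\to L(\vec x)\to\cS\to0.
\end{equation}
Also $\RHom(L,\cS)=0$, $\Hom(\cS,L)=0$, $\Ext^1(\cS,L)=k$, and $\Ext^1(\cS,\cS)=0$. The composites $P_{123}\to P_{ij}\to P_i$ are nonzero, because $y$ and $z$ are invertible at $x=0$. Fix nonzero maps $P_{123}\to P_S$, and scale the maps $P_{ij}\to P_i$ to commute with them. Thus $\bigoplus P_S$ has no self-extensions, and its endomorphism algebra is the incidence algebra of $\cP$.

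The cokernels of the maps $P_{ij}\to P_i$ are the six simple sheaves at $y=0$ and $z=0$. Together with \eqref{eq:Lx}, this shows that the $P_S$ generate all line bundles, and hence $\cD$. So $\bigoplus P_S$ is a tilting object, which gives the equivalence.

Part (a) follows from \eqref{eq:Lx}. For $c_{ij}$, take $E=P_{ij}(\vec y+\vec z)$, the cokernel of $P_{ij}\to P_i\oplus P_j$. For $c^{ij}$, let $L=P_l(-\vec y-\vec z)$ be the kernel of $P_{il}\oplus P_{jl}\to P_l$, and take $E=L(\vec x)$. Sequence \eqref{eq:Lx} holds for this $L$ too. It shows that $\RHom(E,N)$ is the complex $N_l\to N_{il}\oplus N_{jl}\to N_{123}$ in degrees $-1,0,1$.
\end{proof}

\begin{lem}\label{lem:match}
Let $k=\overline{\FF}_p$ and $k'=\overline{\FF}_{p'}$. Let $(N_0,N_1,\dots,N_s)$ over $k$ and $(N'_0,N'_1,\dots,N'_s)$ over $k'$ be lists of the same type. Let $\Omega\subseteq\Hom(N_0,N_1)$ and $\Omega'\subseteq\Hom(N'_0,N'_1)$ be nonempty Zariski open sets. Then there are $f\in\Omega$ and $f'\in\Omega'$ such that the lists still have the same type after the cones of $f$ and $f'$ are appended.
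\end{lem}

\begin{proof}
Let $h=\dim\Hom(N_0,N_1)$, and consider a list of the given type over $\FF_q$, with all of its ordinary points rational. The cone of a map $N_0\to N_1$ has cohomology diagrams of bounded total dimension, in a bounded range of degrees. So the type $\theta$ of the extended list lies in a finite set that does not depend on $q$.

For each $\theta$, the number of isomorphism classes of objects that extend the list to type $\theta$ is a polynomial in $q$, since one only has to choose new closed points of given degrees. By (F4), the proportion of maps that give type $\theta$ is a rational function of $q$, the same in all characteristics. These proportions sum to $1$, so for some $\theta$ the proportion has a positive limit as $q\to\infty$.

The complements of $\Omega$ and $\Omega'$ have $O(q^{h-1})$ points over $\FF_q$. Taking suitable large powers of $p$ and of $p'$, we find $f\in\Omega$ and $f'\in\Omega'$ that both give type $\theta$. Over the algebraic closure, a new point of degree $e$ splits into $e$ new points carrying the same labels. So the two types still agree.
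\end{proof}

\section{Linear Rank Inequalities on Eight Variables for Prescribed Characteristics}

In this section we encode a system in eight subspaces $A,B,C,D,W,X,Y,Z$. Modulo $D$, the triples $A,B,C$ and $X,Y,Z$ will behave like lines from the two rulings of a quadric surface, and they provide coordinates. The system is stored in the linear relations that hold before $D$ is factored out.

Define the nonnegative penalty
\begin{align}
\eps={}&I(C,Z;D)+\sum_{L\in\{A,B,W,X,Y\}}I(L;D)\label{e1}\\
&+\sum_{\{L,L'\}}\bigl(I(L;L'|D)+H(A,B,C,X,Y,Z|L,L',D)\bigr)\label{e2}\\
&+\sum_{L\in\{A,B,C\}}\bigl(I(X;Y|L,D)+I(X;Z|L,D)+I(Y;Z|L,D)\bigr)\label{e3}\\
&+H(W|A,X,D)+H(W|B,Y,D)+H(W|C,Z,D)+H(X|A,W,D)\label{e4}\\
&+H(A|B,C,W)+H(B|A,C,W)+I(C;W|A,B)\label{e5}\\
&+I(A;B|C,X,Y)+I(C;X,Y|A,B)+I(A;B,X)+I(B;A,Y)\label{e6}\\
&+I(X;A,B,C|W,Y,Z)+I(C;W,X,Y|Z),\label{e7}
\end{align}
where the sum in \eqref{e2} is over the six pairs contained in $\{A,B,C\}$ or in $\{X,Y,Z\}$. Also put
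\[
\delta=I(X;A,B,C,W,Y,Z)+I(Y;A,B,C,W,X,Z)-2H(W),
\]
and, for positive integers $n$ and $\kappa$,
\[
\Psi_n=(2n+1)H(W)-2nI(C;A,B)+n^2I(W;X,Y,Z)+\kappa n^2(\delta+\kappa\eps).
\]

\begin{thm}\label{thm:eight}
There is an absolute constant $\kappa$ such that the following holds for every $m\ge1$. Let $A,B,C,D,W,X,Y,Z$ be subspaces of a vector space $V$ over any field. Then $\Psi_{m+1}\ge0$. If the characteristic does not divide $m$, then
\begin{equation}\label{ineq:1}
H(Z|C,W,X,Y)\le\Psi_{m+1}.
\end{equation}
If the characteristic divides $m$, then
\begin{equation}\label{ineq:2}
I(W;X,Y,Z)-H(Z|C,W,X,Y)\le\Psi_{m+1}.
\end{equation}
\end{thm}

\begin{proof}
In Steps 1--3 we assume that every term of $\eps$ vanishes. We use this only through the inclusions \eqref{eq:incl}, so these steps are valid for submodules of a module over any ring. That generality is used in Step 4 to remove the assumption.

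\medskip\noindent\emph{Step 1: Coordinates.}
By \eqref{e1}, each subspace other than $D$ embeds in $V/D$, where we work during this step. Let $T$ be the sum of $A,B,C,X,Y,Z$. By \eqref{e2}, $X,Y,Z$ are pairwise complementary in $T$. So we may write $T=T_0\oplus T_0$, with $X$ and $Y$ the two summands and $Z$ the diagonal.

For $L\in\{A,B,C\}$, the first term of \eqref{e3} says that $L=L_1\oplus L_2$ with $L_1,L_2\subseteq T_0$. The other two terms say that $L_2\subseteq L_1$ and $L_1\subseteq L_2$. By \eqref{e2}, $A_1,B_1,C_1$ are pairwise complementary in $T_0$. So $T_0=U\oplus U$, with $A_1,B_1$ the summands and $C_1$ the antidiagonal. Hence $T=U^4$, and the elements of the seven subspaces are
\begin{equation}\label{eq:coord}
\begin{aligned}
A(u,v)&=(u,0;v,0),& X(u,v)&=(u,v;0,0),\\
B(u,v)&=(0,u;0,v),& Y(u,v)&=(0,0;u,v),& W(u)&=(0,u;u,0),\\
C(u,v)&=(u,-u;v,-v),& Z(u,v)&=(u,v;u,v),
\end{aligned}
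\end{equation}
for $u,v\in U$. For $W$, the first three terms of \eqref{e4} force its elements to have this form, and the fourth forces every $u$ to occur.

From now on $A(u,v)$ denotes the element of $A\subseteq V$ with the displayed image, and likewise for the others. A linear relation that holds in $V$ also holds in the coordinates \eqref{eq:coord}.

\medskip\noindent\emph{Step 2: The maps $a_s$ and $b_s$.}
Let $G=\{\gamma\in U^2:C(\gamma)\in A+B\}$. For $\gamma\in G$, comparing coordinates gives $C(\gamma)=A(\gamma)-B(\gamma)$ in $V$.

By \eqref{e5}, every element of $A$ lies in $B+C(G)+W$. Comparing first coordinates shows that $G$ projects onto the first factor of $U^2$. Using $B$ and the last coordinate, we see that $G$ also projects onto the second factor.

Put $X^*=X\cap(A+B+C+W+Y+Z)$ and $Y^*=Y\cap(A+B+C+W+X+Z)$. Let $\gamma=(u,u')\in G$. Since $A(\gamma)\in B+C$, the first two terms of \eqref{e6} give
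\begin{equation}\label{eq:rel}
A(\gamma)=C(\gamma')+X(\xi_1,\xi_2)+Y(\eta_1,\eta_2)\qquad\text{with }\gamma'\in G.
\end{equation}
Comparing coordinates gives $\xi_1+\xi_2=u$, $\eta_1+\eta_2=u'$, and $\gamma'=(\xi_2,\eta_2)$. Thus the maps
\begin{equation}\label{eq:sum}
X^*\to U,\qquad Y^*\to U
\end{equation}
that add the two coordinates are onto.

For the rest of Steps 2 and 3, assume that they are also injective. Then there are endomorphisms $P,Q$ of $U$ with
\[
X^*=\{X(Pu,u-Pu):u\in U\},\qquad Y^*=\{Y(u-Qu,Qu):u\in U\},
\]
and in \eqref{eq:rel} we have $\gamma'=(u-Pu,Qu')$.

If $u'=0$, then \eqref{eq:rel} gives $A(\gamma-\gamma')\in B+X$, so $Pu=0$ by the third term of \eqref{e6}. If $u=0$, it gives $B(\gamma')\in A+Y$, so $Qu'=0$ by the fourth term.

Let $M=U^2/G$, and let $a_1u$ and $a_2u'$ be the classes of $(u,0)$ and $(0,-u')$. Both maps are onto, and $G=\{(u,u'):a_1u=a_2u'\}$. By the previous paragraph, $P=b_1a_1$ and $Q=b_2a_2$ for some $b_1,b_2:M\to U$. For $\mu=a_1u=a_2u'$, the condition $\gamma'\in G$ reads $\mu-a_1b_1\mu=a_2b_2\mu$. Therefore
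\begin{equation}\label{eq:unity}
a_1b_1+a_2b_2=1_M.
\end{equation}

\medskip\noindent\emph{Step 3: The ranks.}
A relation among $W,X,Y,Z$ has its $X$ and $Y$ terms in $X^*$ and $Y^*$. By \eqref{eq:coord} it must have the form
\[
X(Pu,u-Pu)+Y(u-Qu,Qu)=Z(Pu,Qu)+W(u-Pu-Qu).
\]
By the first term of \eqref{e7}, this relation holds for every $u\in U$.

By \eqref{e1}, $C+Z$ embeds in $V/D$, so $C\cap Z=\{Z(v,-v):v\in U\}$. By the second term of \eqref{e7}, $Z\cap(C+W+X+Y)$ is the sum of $C\cap Z$ and $Z\cap(W+X+Y)$. We conclude that
\begin{equation}\label{eq:iso}
\begin{aligned}
W&\cong U,& W\cap(X+Y+Z)&\cong\im(1-P-Q),\\
C\cap(A+B)&\cong G,& Z/\bigl(Z\cap(C+W+X+Y)\bigr)&\cong\coker(P+Q).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 4: Nonzero penalties.}
Let $e$ denote either $\eps$ or $\eps+|\delta|$. Take any sequence of configurations of eight subspaces, over fields $k_\nu$, and let $e_\nu$ be the values of $e$. Consider the abelian category of sequences $(E_\nu)$ of $k_\nu$-spaces. Form its quotient by the Serre subcategory of sequences for which $\dim E_\nu\le ce_\nu$ for some $c$ and all $\nu$.

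The quotient functor is exact, so it preserves sums and intersections. Since subspaces have complements, each morphism in the quotient is represented by a sequence of linear maps. It is zero exactly when these maps have rank $O(e_\nu)$. In particular, isomorphic objects have dimensions that differ by $O(e_\nu)$. Any estimate $O(e_\nu)$ proved for all sequences holds with an absolute constant, since otherwise we could choose the $\nu$th configuration to violate it with constant $\nu$.

Each term of $\eps$ is the dimension of a subquotient that becomes zero in the quotient category. So the corresponding inclusions \eqref{eq:incl} hold there. By the Freyd--Mitchell embedding theorem, Steps 1--3 apply in that category.

First take $e=\eps$. The maps \eqref{eq:sum} are epimorphisms and $U\cong W$, so
\[
\dim X^*-H(W)\ge-O(\eps),\qquad \dim Y^*-H(W)\ge-O(\eps).
\]
These two differences add up to $\delta$. Hence both are $O(\eps+|\delta|)$, and for all large $\kappa$,
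\begin{equation}\label{eq:abs}
\eps+|\delta|\le\delta+\kappa\eps.
\end{equation}

Now take $e=\eps+|\delta|$. The kernels of the maps \eqref{eq:sum} have dimension $O(e)$, so all of Steps 2 and 3 apply. We obtain actual spaces $U,M$ and maps $a_s,b_s$ for which \eqref{eq:unity} holds up to rank $O(e)$. The dimensions in \eqref{eq:iso} agree up to $O(e)$.

Write $1-a_1b_1-a_2b_2=fg$, where $g:M\to E$, $f:E\to M$, and $\dim E=O(e)$. Replace $U$ by $U\oplus E$, extend $a_1,b_1$ by $f,g$, and extend $a_2,b_2$ by zero. Now \eqref{eq:unity} holds exactly, and $b_1a_1+b_2a_2$ has changed by rank $O(e)$. Factor $1-b_1a_1-b_2a_2$ as $ij$ through its image $R$. This is a system. With $t=\dim\ker(1-ij)=\dim\ker(1-ji)$, it satisfies
\begin{align*}
N&=H(W)+O(e),& r&=I(W;X,Y,Z)+O(e),\\
d&=I(C;A,B)-H(W)+O(e),& t&=H(Z|C,W,X,Y)+O(e).
\end{align*}

Put $n=m+1$. If the characteristic does not divide $m$, then $ji-n$ is injective on $\ker(1-ji)$, so its rank is at least $t$. If the characteristic divides $m$, its rank is $r-t$. In both cases the rank is nonnegative. Lemma~\ref{lem:system} now gives the three inequalities with an error $O(n^2e)$ in place of the last term of $\Psi_n$. By \eqref{eq:abs}, that term covers the error when $\kappa$ is large.
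\end{proof}

We fix such an integer $\kappa$; its value plays no role below. The next theorem shows that neither hypothesis on the characteristic can be weakened.

\begin{thm}\label{thm:fail}
Let $m\ge1$. Inequality \eqref{ineq:1} fails over every field whose characteristic divides $m$. Inequality \eqref{ineq:2} fails over every other field.
\end{thm}

\begin{proof}
We may assume that the field is infinite. Take the system of Lemma~\ref{lem:model} with $n=m+1$. Put $P=b_1a_1$, $Q=b_2a_2$, and $G=\{(u,u'):a_1u=a_2u'\}$. Then $\dim G=n^2+n$, and $(u,u')\in G$ implies $(u-Pu,Qu')\in G$. Choose a hyperplane $U_0\subset U$ containing none of the nonzero spaces $\im i$, $\ker a_1$, $\ker a_2$. Then $U_0\cap\im i=0$ and $a_1U_0=a_2U_0=M$.

Form the external direct sum of the seven subspaces \eqref{eq:coord} of $U^4$. Let $V$ be its quotient by the span of
\begin{align*}
\rho_1(\gamma)&=A(\gamma)-B(\gamma)-C(\gamma),&&\gamma\in G,\\
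\rho_2(u,u')&=X(Pu,u-Pu)+Y(u'-Qu',Qu')\\
&\qquad+C(u-Pu,Qu')-A(u,u'),&&(u,u')\in G,\\
\rho_3(u)&=X(Pu,u-Pu)+Y(u-Qu,Qu)\\
&\qquad-Z(Pu,Qu)-W(iju),&&u\in U,\\
\rho_4(v)&=Z(v,-v)-C(v,v),&&v\in U,\\
\rho_5(w)&=W(w)-A(0,w)-B(w,0),&&w\in U_0.
\end{align*}
Each of these sums to zero in $U^4$, so there is a natural map $V\to U^4$. Let $D$ be its kernel. Each of the seven subspaces embeds in $V/D$, and so does $C+Z$, because of $\rho_4$. Hence \eqref{e1}--\eqref{e4} vanish.

Every relation in $V$ has the form $\rho_1(\gamma)+\rho_2(\gamma')+\rho_3(u)+\rho_4(v)+\rho_5(w)$. If its $Z$ term is zero, then $v=Pu=-Qu$, so $iju=u$. We need three cases.
\begin{enumerate}
\item[(a)] If the $W$ and $Z$ terms are zero, then $w=iju\in U_0\cap\im i$. So $u=v=w=0$.
\item[(b)] If the $X$, $Y$, and $Z$ terms are zero, then $\gamma'=-(u,u)$ and $u\in\im i$. Since $a_1i\ne a_2i$, we get $u=v=0$ and $\gamma'=0$.
\item[(c)] If the $A$ and $B$ terms are zero, then $(w,0)$ and $(0,w)$ lie in $G$. So $w\in\ker a_1\cap\ker a_2=0$, and $\gamma=\gamma'=0$.
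\end{enumerate}

The first two terms of \eqref{e5} vanish by $\rho_1$ and $\rho_5$, since $G+(0\oplus U_0)=G+(U_0\oplus0)=U^2$. The third vanishes by (b).

In case (a), the $A$ and $C$ terms lie in $A(G)\subseteq C+X+Y$ and $C(G)\subseteq A+B$. So the first two terms of \eqref{e6} vanish. A relation among $A,B,X$ has $\gamma'=(u_1,0)$ with $Pu_1=0$. Its $C$ term is zero, so $\gamma=\gamma'$ and its $A$ term is zero. A relation among $A,B,Y$ has $\gamma'=(0,u_2)$ with $Qu_2=0$, so $\gamma=0$ and its $B$ term is zero. Thus all of \eqref{e6} vanishes.

The $X$ and $Y$ terms of arbitrary relations range over spaces of dimension $n^2$, and all of them occur in $\rho_3$. So $\delta$ and the first term of \eqref{e7} vanish. The second term of \eqref{e7} vanishes by (c).

We have shown that $\eps=\delta=0$. Also $H(W)=n^2$, and (a) and (c) give
\[
I(C;A,B)=n^2+n,\qquad I(W;X,Y,Z)=1,\qquad H(Z|C,W,X,Y)=\dim\ker(1-ji).
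\]
Consequently
\begin{equation}\label{eq:parabola}
\Psi_\ell=(\ell-n)^2\qquad\text{for every }\ell,
\end{equation}
and in particular $\Psi_{m+1}=0$. Since $1-ji=-m$, the left side of \eqref{ineq:1} is $1$ when the characteristic divides $m$. Otherwise the left side of \eqref{ineq:2} is $1$.
\end{proof}

\begin{cor}\label{cor:sets}
For every finite or cofinite set of primes, there is a linear inequality on eight variables, with integer coefficients, that is a linear rank inequality over a finite field if and only if the characteristic lies in the set.
\end{cor}

\begin{proof}
For a finite set, use \eqref{ineq:2} with $m$ the product of its members. For a cofinite set, use \eqref{ineq:1} with $m$ the product of the missing primes.
\end{proof}

The same inequalities lower the number of variables in Sun's non-polyhedrality theorem~\cite{Sun} from twenty to eight.

\begin{cor}\label{cor:poly}
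For $N\ge8$, the closed convex cone generated by the rank functions of $N$ subspaces, over any nonempty collection of fields, is not polyhedral.
\end{cor}

\begin{proof}
Projections of polyhedral cones are polyhedral, so let $N=8$. For each $n\ge2$ the cone contains a rank function satisfying \eqref{eq:parabola}. Hence the valid inequalities $\Psi_\ell\ge0$, $\ell\ge2$, define infinitely many different faces.
\end{proof}

\section{Linear Rank Inequalities on Six Variables}

\begin{thm}\label{thm:six}
Let $V_1,\dots,V_6$ be subspaces of a vector space over any field, and let $k'$ be any algebraically closed field. Then there are subspaces $V'_1,\dots,V'_6$ of a vector space over $k'$ with the same rank function.
\end{thm}

We begin with some reductions. By specialization, the given rank function is realized over some field $k=\overline{\FF}_p$. It suffices to treat $k'=\overline{\FF}_{p'}$ for every prime $p'$, since a finite system of integer polynomial equations and inequations that is solvable in all positive characteristics is solvable over $\overline{\mathbb Q}$.

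Split the variables into two triples, and put $W=V_{123}\cap V_{456}$. For $S,T\in\cP$ let
\[
A_S=V_S\cap W,\qquad B_T=V_{T+3}\cap W,\qquad Z_{S,T}=A_S\cap B_T=V_S\cap V_{T+3},
\]
where $T+3=\{t+3:t\in T\}$. Then $Z$ is a representation of $\cP\times\cP$. Our plan is to move $Z$ to the field $k'$ and then to rebuild each triple with Lemma~\ref{lem:side}.

Let $\cD_2$ be the bounded derived category of representations of $\cP\times\cP$. By Lemma~\ref{lem:tilt} we regard objects of $\cD$ as complexes of diagrams, the $P_S$ being the indecomposable projective diagrams. For $X\in\cD_2$ and $E,F\in\cD$, put
\[
X(E,F)=\RHom(E\boxtimes F,X),\qquad h^i_X(E,F)=\dim H^iX(E,F),
\]
where $\boxtimes$ is the external tensor product. Thus $X(P_S,P_T)=X_{S,T}$. Applying $\RHom$ in one variable only gives objects $X(-,F)$ and $X(E,-)$ of $\cD$. They are exact contravariant functors of $F$ and $E$, and
\[
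\RHom(E,X(-,F))=X(E,F)=\RHom(F,X(E,-)).
\]

Each slice $\Sigma=(F_v)$ gives a way to vary $X$ freely. By tilting in the second variable~\cite{Rickard}, $\cD_2$ is equivalent to the derived category of representations of the opposite quiver of $\Sigma$ in the category of diagrams. So $X$ is given by bounded complexes $X_v\cong X(-,F_v)$ of projective diagrams, with a chain map $X_u\to X_v$ for each arrow $v\to u$ of $\Sigma$.

The quiver has no relations. Hence, once the \emph{vertex objects} $X_v$ are fixed, every tuple $a$ of chain maps defines an object $X^a\in\cD_2$. These tuples form a vector space that maps onto $\bigoplus_{v\to u}\Hom_\cD(X_u,X_v)$. The complex $X^a(E,F)$ can be computed with terms independent of $a$ and differentials polynomial in $a$. So its Euler characteristic is constant, and upper bounds on the numbers $h^i_{X^a}(E,F)$ are Zariski open conditions on $a$.

The next two lemmas provide a slice from which to start.

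\begin{lem}\label{lem:far}
Fix a slice $\Sigma_0$. There are indecomposable objects $G_1,\dots,G_s\in\cD$ and sheaves $M_1,\dots,M_s$ such that, for all large $n$ and all $F\in\tau^n\Sigma_0$,
\[
Z(-,F)\cong\bigoplus_\lambda G_\lambda\otimes\Hom(F,M_\lambda),\qquad \Ext^1(F,M_\lambda)=0.
\]
\end{lem}

\begin{proof}
We first show that only finitely many indecomposable objects occur as summands of the $Z(-,F)$.

A subspace diagram has no summand $G[j]$ with $G$ a nonzero bundle and $j\ne0$. Such a summand would itself be a nonzero subspace diagram, so $\Hom(P_{123},G[j])\ne0$. But $\RHom(\cS[-1],G)$ is concentrated in degree $0$. Thus the cohomology sheaves of a subspace diagram are torsion outside degree $0$.

Let $L=P_1$. By Lemma~\ref{lem:tilt}, $Z(L,-)$ and $Z(L(\vec x),-)[1]$ are the subspace diagrams $T\mapsto A_1\cap B_T$ and $T\mapsto B_T/(A_1\cap B_T)$. For a fixed $E$ and large $n$, (F1) gives
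\begin{equation}\label{eq:serre}
H^iZ(E,F)=\Hom(F,\mathcal H^iZ(E,-)),
\end{equation}
where $\mathcal H^i$ denotes the cohomology sheaf. If that sheaf is torsion, the dimension is bounded independently of $n$, because $F$ has rank at most $3$. So there is a constant $c$ such that
\begin{equation}\label{eq:min}
\min\bigl(h^i_Z(L,F),\,h^i_Z(L(\vec x),F)\bigr)\le c\qquad\text{for all $i$ and all large $n$.}
\end{equation}

Let $G[j]$ be a summand of $Z(-,F)$, with $G$ an indecomposable sheaf. The shift $j$ is bounded, by \eqref{eq:serre} for the seven objects $E=P_S$. If $G$ is a torsion sheaf of large length or a bundle of large positive degree, then $\Hom(L,G)$ and $\Hom(L(\vec x),G)$ are both large. If $G$ is a bundle of large negative degree, then both $\Ext^1$ spaces are large. For bundles these claims follow from Riemann--Roch. So \eqref{eq:min} bounds the length or degree of $G$.

It also bounds the total length of the summands at ordinary points, since these contribute equally to the two numbers in \eqref{eq:min}. Now $Z$ and all the $F$ are defined over one finite field. The ordinary points occurring in $Z(-,F)$ therefore form a Frobenius-stable set of bounded size. They have bounded degree over that field, so only finitely many points occur. This leaves a finite list $G_1,\dots,G_s$ of possible summands.

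Let $G_\lambda\to G_\lambda^+$ be the first map of the almost split triangle starting at $G_\lambda$. The multiplicity of $G_\lambda$ in an object $N$ is the dimension of the cokernel of $\Hom(G^+_\lambda,N)\to\Hom(G_\lambda,N)$. Put
\[
M_\lambda=\coker\bigl(\mathcal H^0Z(G^+_\lambda,-)\to\mathcal H^0Z(G_\lambda,-)\bigr).
\]
By \eqref{eq:serre} and (F1), for large $n$ the multiplicity of $G_\lambda$ in $Z(-,F)$ is $\dim\Hom(F,M_\lambda)$, and $\Ext^1(F,M_\lambda)=0$.
\end{proof}

Let $\Sigma=(F_v)$ be any slice. Since $\Ext^1(F_v,\cS)=0$, the sheaf $\cS$ corresponds to a module over the path algebra. Its minimal projective resolution gives a triangle $F^1\to F^0\to\cS$, where $F^0,F^1$ are sums of the $F_v$. They have no common summand, as $\cS$ has no self-extensions. So their multiplicities are determined by the class of $\cS$ and do not depend on the field.

For fixed vertex objects, $N_0=X^a(-,F^0)$ and $N_1=X^a(-,F^1)$ do not depend on $a$. The object $X^a(-,P_{123})$ is the cone of the induced map $d_a:N_0\to N_1$, whose entries are linear combinations of paths in $a$.

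\begin{lem}\label{lem:dense}
Over an algebraically closed field, suppose that the vertex objects are $X_v=\bigoplus_\lambda G_\lambda\otimes\Hom(F_v,M_\lambda)$, where $G_\lambda\in\cD$ and the $M_\lambda$ are sheaves with $\Ext^1(F_v,M_\lambda)=0$. Then the maps $g_1d_ag_0$, with $g_0\in\Aut N_0$ and $g_1\in\Aut N_1$, are dense in $\Hom(N_0,N_1)$.
\end{lem}

\begin{proof}
Each $M_\lambda$ gives a quiver representation $v\mapsto\Hom(F_v,M_\lambda)$. Tensoring with $G_\lambda$ and summing gives a tuple $a^0$ with $d_{a^0}=\bigoplus1\otimes d_\lambda$. Here $d_\lambda:\Hom(F^0,M_\lambda)\to\Hom(F^1,M_\lambda)$ has kernel $\Hom(\cS,M_\lambda)$ and cokernel $\Ext^1(\cS,M_\lambda)$.

It suffices to show that $(g_1,g_0,a)\mapsto g_1d_ag_0$ has surjective differential at $(1,1,a^0)$. Regard $a$ as a tuple of morphisms in $\cD$. The differential is then the direct sum, over all $\lambda,\mu$, of the identity of $\Hom(G_\lambda,G_\mu)$ tensored with a linear map
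\[
(e_1,e_0,b)\mapsto e_1d_\lambda+d_\mu e_0+\partial_bd
\]
into $\Hom(\Hom(F^0,M_\lambda),\Hom(F^1,M_\mu))$. Here $b$ consists of one linear map $\Hom(F_u,M_\lambda)\to\Hom(F_v,M_\mu)$ for each arrow $v\to u$.

Modulo the images of the first two terms, the target is
\[
\Hom(\ker d_\lambda,\coker d_\mu)=\Ext^1\bigl(\cS\otimes\Hom(\cS,M_\lambda),M_\mu\bigr).
\]
The tuple $b$ defines an extension of the two quiver representations, and every class in $\Ext^1(M_\lambda,M_\mu)$ arises in this way. The class of $\partial_bd$ is the connecting homomorphism of that extension. Equivalently, it is the pullback of the extension along the evaluation map $\cS\otimes\Hom(\cS,M_\lambda)\to M_\lambda$. This map is injective because $\cS$ is simple. Since $\Ext^2$ vanishes, pullback along it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $\cE$ consist of the seven objects $P_S$ and the line bundles in parts (a) and (b) of Lemma~\ref{lem:tilt}. Every member except $P_{123}$ is a line bundle. For $F\in\cE$, say that an object $X\in\cD_2$, over $k$ or $k'$, \emph{passes $F$} if
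\[
h^i_X(E,F)\le h^i_Z(E,F)\qquad\text{for all $E\in\cE$ and all $i$.}
\]
Whether $X$ passes $F$ depends only on the type of $X(-,F)$. We construct an object over $k'$ that passes every $F\in\cE$.

\medskip\noindent\emph{Step 1: The first slice.}
Take $\Sigma=\tau^n\Sigma_0$ as in Lemma~\ref{lem:far}, with $n$ so large that each line bundle in $\cE$ has the form $\tau^{-j}F_v$ with $j\ge0$. Over $k'$, choose lists $(G'_\lambda)$ and $(M'_\lambda)$ of the same types as $(G_\lambda)$ and $(M_\lambda)$. Put $X'_v=\bigoplus G'_\lambda\otimes\Hom(F_v,M'_\lambda)$. Then $(X'_v)$ has the same type as $(Z(-,F_v))$.

Over each field, consider the maps $N_0\to N_1$ whose cone $N$ satisfies $\dim\Hom(E,N[i])\le h^i_Z(E,P_{123})$ for all $E\in\cE$ and all $i$. They form an open set that is invariant under $\Aut N_0\times\Aut N_1$. Over $k$ it is nonempty, because of $Z$. By Lemma~\ref{lem:match} it is nonempty over $k'$, and by Lemma~\ref{lem:dense} it contains some $d_a$. So there is an object $X'$ over $k'$, with vertex objects $X'_v$, that passes $P_{123}$.

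\medskip\noindent\emph{Step 2: Moving the slice.}
Starting with $X=Z$, we maintain a slice $\Sigma$ and objects $X$ over $k$ and $X'$ over $k'$ such that:
\begin{enumerate}
\item[(i)] the lists of vertex objects of $X$ and $X'$ for $\Sigma$ have the same type;
\item[(ii)] $X$ passes every member of $\cE$;
\item[(iii)] $X'$ passes $P_{123}$ and every member of $\cE$ that has belonged to a slice so far.
\end{enumerate}
For members of the current slice, (iii) follows from (i) and (ii). So all three hold after Step 1.

Let $v$ be a source of $\Sigma$. Keep the vertex objects fixed and let the chain maps vary. Conditions (ii) and (iii) define nonempty open sets of tuples over $k$ and $k'$. Their images in $\Hom(\bigoplus_{v\to u}X_u,X_v)$ and $\Hom(\bigoplus_{v\to u}X'_u,X'_v)$ are nonempty and open, since surjective linear maps are open.

Apply Lemma~\ref{lem:match} to these images, including all vertex objects in the lists. Replace $X$ and $X'$ by objects satisfying (ii) and (iii) that give the resulting maps $f$ and $f'$. By \eqref{eq:AR}, the cones of $f$ and $f'$ are $X(-,\tau^{-1}F_v)[1]$ and $X'(-,\tau^{-1}F_v)[1]$. Hence (i)--(iii) hold for the slice in which $F_v$ is replaced by $\tau^{-1}F_v$.

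Seven such moves, in a suitable order, replace $\Sigma$ by $\tau^{-1}\Sigma$. After finitely many moves, $X'$ passes every member of $\cE$.

The complexes $X'(E,F)$ and $Z(E,F)$ also have the same Euler characteristic for $E,F\in\cE$. This holds after Step 1 because the classes of the $F_v$ generate the Grothendieck group, and varying the chain maps preserves it.

\medskip\noindent\emph{Step 3: Recovering six subspaces.}
The bounds for $(P_S,P_T)$ show that $X'$ has cohomology only in degree $0$. So it is a representation $Z'$ of $\cP\times\cP$. The Euler characteristics give $\dim Z'_{S,T}=\dim Z_{S,T}$.

By Lemma~\ref{lem:tilt}(a), the bounds on $h^0$ for $(P_S(\vec x),P_T)$ and $(P_S,P_T(\vec x))$ show that every $Z'_{S,T}$ embeds in $W'=Z'_{123,123}$. Put $A'_S=Z'_{S,123}$ and $B'_T=Z'_{123,T}$. For $|S|,|T|\le2$, the complex $Z'(P_S(\vec x),P_T(\vec x))$ is
\[
Z'_{S,T}\to A'_S\oplus B'_T\to W'.
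\]
It is exact in the middle, because the same is true for $Z$. Therefore $Z'_{S,T}=A'_S\cap B'_T$.

Finally, apply the bounds for $(E,P_{123})$ and $(P_{123},E)$, with $E$ as in Lemma~\ref{lem:tilt}(b). They show that the deficiencies of $A'$ and $B'$ are at most those of $A$ and $B$. Lemma~\ref{lem:side} now gives subspaces $V'_1,V'_2,V'_3$ and $V'_4,V'_5,V'_6$ of two spaces containing $W'$, with the right ranks within each triple. Glue the two spaces along $W'$. Then $V'_S\cap V'_{T+3}=A'_S\cap B'_T$, so
\[
\dim(V'_S+V'_{T+3})=\dim V_S+\dim V_{T+3}-\dim Z_{S,T}=\dim(V_S+V_{T+3})
\]
for all $S,T\in\cP$.
\end{proof}

\begin{cor}\label{cor:seven}
A linear rank inequality on at most six variables that holds over one field holds over all fields. The smallest number of variables in a characteristic-dependent linear rank inequality is seven.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:six}, a counterexample over one field gives a counterexample in every characteristic, and hence over every field. Characteristic-dependent inequalities on seven variables are given in~\cite{BKL,DFZrate}.
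\end{proof}

\begin{cor}\label{cor:net}
Suppose a network has at most six messages and coding edges in total. If it has a $(k,n)$ linear solution over some finite field, then it has one over some finite field of each prime characteristic. Its linear capacity is the same over all finite fields.
\end{cor}

\begin{proof}
Being a $(k,n)$ linear solution is a condition on the rank function of at most six subspaces. Subspaces over $\overline{\FF}_p$ are defined over some $\FF_{p^s}$, so Theorem~\ref{thm:six} gives the first claim. A $(k,n)$ solution over $\FF_{p^s}$ gives an $(sk,sn)$ solution over $\FF_p$, and hence over every field of characteristic $p$. This gives the second claim.
\end{proof}

The number six cannot be raised here. The Fano network has three messages and four coding edges, and its linear capacity depends on the characteristic~\cite{DFZrate}.

\begin{thebibliography}{99}

\bibitem{BGP} I. N. Bernstein, I. M. Gelfand, and V. A. Ponomarev, ``Coxeter functors and Gabriel's theorem,'' \emph{Russian Math. Surveys}, vol.~28, 1973.

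\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' \emph{Proc. FOCS}, 2011.

\bibitem{Charm} ``Char-$m$ networks and the inverse function method for network coding,'' arXiv:2612.39092, 2026.

\bibitem{Chen} R. Chen, ``Universal linear images of entropy and rank cones,'' arXiv:2612.24922, 2026.

\bibitem{CBH} W. Crawley-Boevey and M. P. Holland, ``Noncommutative deformations of Kleinian singularities,'' \emph{Duke Math. J.}, vol.~92, 1998.

\bibitem{DasRai} N. Das and B. K. Rai, ``On the dependence of linear coding rates on the characteristic of the finite field,'' arXiv:1709.05970, 2017.

\bibitem{DengRuan} B. Deng and S. Ruan, ``Hall polynomials for tame type,'' \emph{J. Algebra}, vol.~475, 2017; arXiv:1512.03504.

\bibitem{Dougherty} R. Dougherty, ``Computations of linear rank inequalities on six variables,'' \emph{Proc. ISIT}, 2014.

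\bibitem{DFZ5} R. Dougherty, C. Freiling, and K. Zeger, ``Linear rank inequalities on five or more variables,'' arXiv:0910.0284, 2009.

\bibitem{DFZrate} R. Dougherty, C. Freiling, and K. Zeger, ``Achievable rate regions for network coding,'' arXiv:1311.4601, 2013.

\bibitem{DFZ} R. Dougherty, E. Freiling, and K. Zeger, ``Characteristic-dependent linear rank inequalities with applications to network coding,'' arXiv:1401.2507, 2014.

\bibitem{Freiling} E. Freiling, Ph.D. thesis, University of California, San Diego, 2014.

\bibitem{GL} W. Geigle and H. Lenzing, ``A class of weighted projective curves arising in representation theory of finite dimensional algebras,'' \emph{Lecture Notes in Math.}, vol.~1273, Springer, 1987.

\bibitem{Happel} D. Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, Cambridge University Press, 1988.

\bibitem{LR} H. Lenzing and I. Reiten, ``Hereditary noetherian categories of positive Euler characteristic,'' \emph{Math. Z.}, vol.~254, 2006.

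\bibitem{PS} V. Pe\~na and H. Sarria, ``Characteristic-dependent linear rank inequalities via complementary vector spaces,'' arXiv:1903.11587, 2019.

\bibitem{PM} V. Pe\~na-Macias, ``Access structures for finding characteristic-dependent linear rank inequalities,'' \emph{Kybernetika}, vol.~59, pp.~198--208, 2023.

\bibitem{Rickard} J. Rickard, ``Derived equivalences as derived functors,'' \emph{J. London Math. Soc.}, vol.~43, 1991.

\bibitem{RuanZhang} S. Ruan and H. Zhang, ``On derived Hall numbers for tame quivers,'' arXiv:1611.04005, 2016.

\bibitem{Schofield} A. Schofield, ``General representations of quivers,'' \emph{Proc. London Math. Soc.}, vol.~65, 1992.

\bibitem{Sun} H. Sun, ``Linear rank cones are not polyhedral,'' arXiv:2612.07556, 2026.

\bibitem{Toen} B. To\"en, ``Derived Hall algebras,'' \emph{Duke Math. J.}, vol.~135, 2006.

\end{thebibliography}

\end{document}
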